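\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\End}{\operatorname{End}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\Uq}{\mathrm{U}_q(\widehat{\gl}_{M|N})}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\ot}{\otimes}
\newcommand{\ka}{\kappa}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\bi}{\bar{\imath}}
\newcommand{\bj}{\bar{\jmath}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Liouville formula by Gaussian elimination]
{The Liouville formula for quantum affine superalgebra $\Uq$ by Gaussian elimination}
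\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jing, Li and Zhang that the quantum Berezinian of $\Uq$ satisfies a Liouville formula and has central coefficients. For a solution of the RLL relation, one step of Gaussian elimination commutes with the supertransposition, up to an explicit factor and a shift of the spectral parameter. The Liouville formula follows from this by induction on the size of the matrix. No fusion procedure, Hecke algebra or Drinfeld presentation is used.
\end{abstract}

\maketitle

\section{Introduction}

Nazarov \cite{Na} attached two central series to the Yangian of the general linear Lie superalgebra $\gl_{M|N}$. One is the quantum Berezinian. The other measures the failure of inversion and supertransposition of the generator matrix to commute. He related the two by a quantum Liouville formula, which is proved in detail in \cite{Na2}. The Berezinian was factored into quasideterminants in \cite{MR, G}, and Gow \cite{G2} proved that its coefficients generate the center. Versions for arbitrary parity sequences and for the double Yangian appear in \cite{T} and \cite{BK}.

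The quantum affine superalgebra $\Uq$ has an $R$-matrix presentation of the same kind \cite{GZ, Z}, and Jing, Li and Zhang \cite{JLZ} carried Nazarov's results over to it for $M\ne N$. Let $L^\pm(z)$ be its generator matrices, with entries $l^\pm_{ij}(z)$, and let $\wt l^\pm_{ij}(z)$ be the entries of their inverses. The quantum Berezinian is
\begin{equation}\label{ber}
\begin{aligned}
B_q(L^\pm(z))={}&\sum_{\sigma\in S_M}(-q)^{-l(\sigma)}\,
l^\pm_{\sigma(1),1}(z)\cdots l^\pm_{\sigma(M),M}(zq^{2M-2})\\
&\times\sum_{\tau\in S_N}(-q)^{-l(\tau)}\,
\wt l^\pm_{M+1,M+\tau(1)}(zq^{2M-2})\cdots \wt l^\pm_{M+N,M+\tau(N)}(zq^{2M-2N}).
\end{aligned}
\end{equation}
Put
\[
D=\diag\big[q^{-1},q^{-3},\dots,q^{1-2M},\,q^{1-2M},q^{3-2M},\dots,q^{2N-2M-1}\big].
\]
In this paper we give a new proof of the following two statements, which are Proposition 3.1, Theorem 3.4 and Corollary 3.5 of \cite{JLZ}. Two conventions of that paper need adjusting, one of them the matrix $D$; see Remark \ref{rem:conv}.

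\begin{prop}\label{prop:main}
There are series $\z^\pm(z)$ with coefficients in the center of $\Uq$ such that
\begin{align}
L^\pm(zq^{2N-2M})^{st}\,D\,\big(L^\pm(z)^{-1}\big)^{st}&=\z^\pm(z)D,\label{z1}\\
\big(L^\pm(z)^{-1}\big)^{st}\,D^{-1}L^\pm(zq^{2N-2M})^{st}&=\z^\pm(z)D^{-1}.\label{z2}
\end{align}
\end{prop}

\begin{thm}\label{thm:main}
The Liouville formula
\begin{equation}\label{liouville}
B_q(L^\pm(zq^{-2}))=\z^\pm(zq^{2M-2N-2})\,B_q(L^\pm(z))
\end{equation}
holds, and all coefficients of $B_q(L^\pm(z))$ are central in $\Uq$.
\end{thm}

The proof of \eqref{liouville} in \cite{JLZ} adapts the fusion argument of \cite{Na2}. It takes place in $M+N+2$ copies of $\End\mathbb C^{M|N}$, and combines a product of $M+N$ $R$-matrices with the symmetrizers and antisymmetrizers of the Hecke algebra before taking $M+N$ supertraces. We know of no other proof of \eqref{liouville} in the super case. Centrality alone can also be checked on the Drinfeld generators, once their relations have been derived; see \cite{G, T, BK, LT}.

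Our proof replaces fusion by an identity that involves two rows and two columns at a time. Write $X'$ for the Schur complement of the $(1,1)$ entry of a matrix $X$. If $L(z)$ satisfies the RLL relation, then three components of that relation give
\begin{equation}\label{key}
\big(L(z)^{st}\big)'=l_{11}(zq_1^2)^{-1}\,l_{11}(z)\;L'(zq_1^2)^{st},
\end{equation}
where $q_1=q$ or $q^{-1}$ according as the first index is even or odd. Deleting the first row and column in \eqref{z1} therefore removes one factor from $\z(z)$. After $M+N$ steps we obtain \eqref{liouville}, one factor at a time. Applied to the $R$-matrix itself, the same product gives the crossing symmetry needed for centrality. The only result that we quote without proof is the Yang--Baxter equation.

The closest precedent is the recurrence in the rank by which Jing, Liu and Molev express the central series of types $B$, $C$, $D$ through Gaussian generators \cite[Theorem 5.8]{JLM1}, \cite[Section 4.5]{JLM2}; see also \cite[Theorem 5.3]{Mo2} for the orthosymplectic case and \cite{LMZ} for a Gauss decomposition approach to the queer Berezinian. For $\gl_N$, the product formula is described in \cite{JLM1} as a consequence of the Liouville formula, and we reverse this implication. For even indices, \eqref{key} amounts to comparing two expansions of a $2\times2$ quantum minor. Lemma \ref{lem:schur} and Proposition \ref{prop:decomp} are known (cf.\ \cite[Section 1.11]{Mo1}, \cite{G}, \cite[Theorem 4.2]{JLZ}) and are proved here for completeness. The deduction of centrality from crossing symmetry and \eqref{liouville} follows the plan of \cite{JLM3, JLZ}, shortened by the multiplicativity of $\z(z)$, which goes back to Nazarov.

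\section{Quantum affine superalgebra $\Uq$}

We work over $\mathbb C(q)$; a nonzero complex number $q$ that is not a root of unity would do equally well. Let $n=M+N$, and let $V$ be the superspace with basis $e_1,\dots,e_n$, where $e_i$ has parity $\bi=0$ for $i\le M$ and $\bi=1$ for $i>M$. Set $|ij|=\bi+\bj$ and
\[
\nu=q-q^{-1},\qquad q_i=q^{1-2\bi},\qquad \ka_i=q_1^2\cdots q_i^2,\qquad \ka_0=1,\qquad \ka=\ka_n=q^{2M-2N}.
\]
The diagonal entries $d_i$ of $D$ are then characterized by either of the equalities
\begin{equation}\label{d}
q_id_i=\ka_{i-1}^{-1},\qquad q_i^{-1}d_i=\ka_i^{-1}.
\end{equation}

Tensor products of superalgebras obey the sign rule. A \emph{matrix} over a superalgebra $\Ac$ is an even element $X=\sum x_{ij}\ot E_{ij}$ of $\Ac\ot\End V$, and the $x_{ij}$ are its entries. The supertrace and the supertransposition are given by $\str E_{ij}=(-1)^{\bi}\delta_{ij}$ and $E_{ij}^{st}=(-1)^{\bj|ij|}E_{ji}$. Since $x^{st}y^{st}=(-1)^{|x||y|}(yx)^{st}$ in $\End V$, any two matrices satisfy
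\begin{equation}\label{st}
X^{st}Y^{st}=\Big(\sum_{i,j,k}x_{ki}\,y_{jk}\ot E_{ji}\Big)^{st}.
\end{equation}
In particular, $X^{st}Y^{st}=(YX)^{st}$ if the entries of $X$ supercommute with those of $Y$.

Let $P=\sum(-1)^{\bj}E_{ij}\ot E_{ji}$ be the graded flip. The Perk--Schultz matrix is
\[
R(z,w)=\sum_{i,j}\rho_{ij}\,E_{ii}\ot E_{jj}+\sum_{i,j}(-1)^{\bj}\,\theta_{ij}\,E_{ij}\ot E_{ji},
\]
where
\[
\rho_{ij}=\begin{cases}zq_i-wq_i^{-1},&i=j,\\ z-w,&i\ne j,\end{cases}
\qquad\qquad
\theta_{ij}=\begin{cases}\nu z,&i<j,\\ 0,&i=j,\\ \nu w,&i>j.\end{cases}
\]
It solves the Yang--Baxter equation \cite{PS, Z}
\begin{equation}\label{ybe}
R_{12}(z_1,z_2)R_{13}(z_1,z_3)R_{23}(z_2,z_3)=R_{23}(z_2,z_3)R_{13}(z_1,z_3)R_{12}(z_1,z_2).
\end{equation}
It multiplies $e_i\ot e_i$ by $\rho_{ii}$. For $i<j$ it acts on the span of $e_i\ot e_j$ and $e_j\ot e_i$ by
\begin{equation}\label{block}
\begin{pmatrix}z-w&(-1)^{\bi\bj}\nu z\\ (-1)^{\bi\bj}\nu w&z-w\end{pmatrix},
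\quad\text{of determinant}\quad (zq-wq^{-1})(zq^{-1}-wq).
\end{equation}
Put $\ol R(x)=R(x,1)/(xq-q^{-1})$, and let $R_{21}=PRP$. These blocks show that
\begin{equation}\label{unit}
R(z,w)\big|_{q\mapsto q^{-1}}=-R_{21}(w,z),\qquad \ol R_{21}(x^{-1})^{-1}=\ol R(x).
\end{equation}

The rational function
\[
\varphi(x)=\frac{(1-xq^{-2})(1-xq^2\ka^{-1})}{(1-x)(1-x\ka^{-1})}
\]
equals $1$ at $0$ and at $\infty$, and $\varphi(\ka/x)=\varphi(x)$. For $M\ne N$ there is a unique power series $f(x)$ in $x^{-1}$ with constant term $1$ such that
\begin{equation}\label{f}
f(x\ka^{-1})=\varphi(x)f(x).
\end{equation}
We set $\Rc(x)=f(x)\ol R(x)$, expanded in $x^{-1}$.

\begin{defin}
Let $M\neq N$. The superalgebra $\Uq$ is generated by an invertible even central element $q^c$ and the coefficients of the entries $l^\pm_{ij}(z)=\sum_{r\ge0}l_{ij}^{\pm(r)}z^{\mp r}$ of two matrices $L^\pm(z)$. The constant term of $L^+(z)$ is upper triangular, that of $L^-(z)$ is lower triangular, and $l_{ii}^{+(0)}$ is inverse to $l_{ii}^{-(0)}$. Each of the matrices $L(z)=L^\pm(z)$ satisfies
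\begin{equation}\label{rll}
R(z,w)L_1(z)L_2(w)=L_2(w)L_1(z)R(z,w),
\end{equation}
and the two are linked by
\begin{equation}\label{mixed}
\Rc(zq^c/w)L_1^+(z)L_2^-(w)=L_2^-(w)L_1^+(z)\Rc(zq^{-c}/w).
\end{equation}
\end{defin}

\begin{remark}\label{rem:conv}
(a) In \cite{JLZ} the solution of \eqref{f} is written as a series in $x$, which makes the coefficients of \eqref{mixed} infinite sums. One may expand in $x^{-1}$, as above. Alternatively, as in \cite{JLZ2}, one may keep the expansion in $x$ and interchange both the directions of expansion and the triangularity conditions of $L^+$ and $L^-$. Our proofs apply without change to both conventions.

(b) The diagonal matrix printed in \cite{JLZ} is proportional to our $D^{-1}$. For this $R$-matrix it has to be inverted. Indeed, let $M=2$, $N=0$, and let $\left(\begin{smallmatrix}k_1&b\\0&k_2\end{smallmatrix}\right)$ be the constant term of $L^+(z)$. Then $k_1k_2=k_2k_1$, $k_1b=q^{-1}bk_1$ and $k_2b=qbk_2$. For an arbitrary $D=\diag[d_1,d_2]$, the constant term of the left side of \eqref{z1} has the off-diagonal entry $(d_1-q^2d_2)bk_1^{-1}$, which forces $d_2=q^{-2}d_1$. Formulas \eqref{ber} and \eqref{liouville} are exactly those of \cite{JLZ}.
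\end{remark}

Most of the argument concerns one matrix at a time.

\begin{defin}
An \emph{$L$-operator} is a matrix $L(z)$ over $\Ac[[z]]$ or $\Ac[[z^{-1}]]$ that satisfies \eqref{rll} and whose constant term is triangular with invertible diagonal entries. Any size and any parities are allowed, including $M=N$.
\end{defin}

An $L$-operator and its supertranspose are invertible. We write $\wt L(z)=L(z)^{-1}$, with entries $\wt l_{ij}(z)$. Our two-variable expressions are power series in $z,w$ or in $z^{-1},w^{-1}$, up to a monomial factor. So we may cancel a nonzero linear form in $z,w$, and we may substitute a scalar multiple of $z$ for $w$.

The coefficient of $E_{ab}\ot E_{cd}$ in \eqref{rll} is
\begin{equation}\label{comp}
\begin{aligned}
&(-1)^{|ab||cd|}\rho_{ac}\,l_{ab}(z)l_{cd}(w)+\varepsilon\,\theta_{ac}\,l_{cb}(z)l_{ad}(w)\\
&\qquad\qquad=\rho_{bd}\,l_{cd}(w)l_{ab}(z)+\varepsilon\,\theta_{db}\,l_{cb}(w)l_{ad}(z),
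\qquad \varepsilon=(-1)^{\bar b\bar c+\bar b\bar d+\bar c\bar d}.
\end{aligned}
\end{equation}
Multiplying \eqref{rll} by inverse matrices, we obtain the equivalent forms
\begin{align}
\wt L_2(w)R(z,w)L_1(z)&=L_1(z)R(z,w)\wt L_2(w),\label{half}\\
R(z,w)\wt L_2(w)\wt L_1(z)&=\wt L_1(z)\wt L_2(w)R(z,w).\label{inv}
\end{align}
If $e$ is a sum of some of the $E_{ii}$, then $e\ot e$ commutes with $R(z,w)$. Hence \eqref{rll} and \eqref{inv} pass to principal submatrices, with the $R$-matrix of the remaining indices.

\section{Minor identities for $L$-operators}

For a matrix $X$ with $x_{11}$ invertible, let $X'$ be the Schur complement of $x_{11}$. It is the matrix on the indices $2,\dots,n$ with entries
\[
x'_{ki}=x_{ki}-(-1)^{|k1||1i|}\,x_{k1}x_{11}^{-1}x_{1i}.
\]
By block inversion, if $X$ is invertible then $(X')^{-1}$ is obtained from $X^{-1}$ by deleting the first row and column.

\begin{lem}\label{lem:schur}
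If $L(z)$ is an $L$-operator, then so is $L'(z)$. The series $l_{11}(z)$ commutes with $l_{11}(w)$ and with the entries of $L'(w)$.
\end{lem}

\begin{proof}
By triangularity, the constant term of $L'(z)$ is a principal submatrix of that of $L(z)$. The inverse of $L'(z)$ is a principal submatrix of $\wt L(z)$, so it satisfies \eqref{inv}. This proves the first claim.

Relation \eqref{comp} with all indices equal to $1$ gives $[l_{11}(z),l_{11}(w)]=0$. Put $\bar e=1-E_{11}$. Then
\[
(E_{11}\ot1)R(z,w)(1\ot\bar e)=(1\ot\bar e)R(z,w)(E_{11}\ot1)=(z-w)E_{11}\ot\bar e.
\]
Multiplying \eqref{half} by $E_{11}\ot\bar e$ on both sides therefore shows that $l_{11}(z)$ commutes with $\bar e\wt L(w)\bar e=L'(w)^{-1}$.
\end{proof}

The next lemma is the main point of the paper.

\begin{lem}\label{lem:key}
Every $L$-operator of size $n\ge2$ satisfies \eqref{key}.
\end{lem}

\begin{proof}
Put $p=q_1$ and $w=zp^2$. Then $\rho_{11}=0$, and for $k>1$ we have
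\[
\rho_{1k}=\rho_{k1}=\rho,\qquad (-1)^{\bar1}\theta_{1k}=-p^{-1}\rho,\qquad (-1)^{\bar1}\theta_{k1}=-p\rho,
\]
with $\rho=z(1-p^2)$. Let $k,i>1$, and take $(a,b,c,d)=(1,1,k,1)$, $(1,1,1,i)$ and $(k,1,1,i)$ in \eqref{comp}. In each case $\varepsilon=(-1)^{\bar1}$, and after division by $\rho$ we get
\begin{gather*}
l_{k1}(z)=p\,l_{11}(z)\,l_{k1}(w)\,l_{11}(w)^{-1},\qquad
l_{1i}(w)=p\,l_{11}(w)\,l_{1i}(z)\,l_{11}(z)^{-1},\\
(-1)^{|k1||1i|}\,l_{k1}(z)l_{1i}(w)-p\,l_{11}(z)l_{ki}(w)=l_{1i}(w)l_{k1}(z)-p\,l_{11}(w)l_{ki}(z).
\end{gather*}
Substitute the first relation into the left side of the third, and the second into its right side. The result is
\[
l_{11}(z)\,l'_{ki}(w)=l_{11}(w)\big(l_{ki}(z)-l_{1i}(z)\,l_{11}(z)^{-1}l_{k1}(z)\big).
\]
By \eqref{st}, the expression in parentheses is the $(k,i)$ entry of the matrix whose supertranspose is $(L(z)^{st})'$.
\end{proof}

Now iterate the elimination. Put $L^{[0]}=L$ and $L^{[k]}=(L^{[k-1]})'$, and let $h_k(z)$ be the top left entry of $L^{[k-1]}(z)$. By Lemma \ref{lem:schur}, the coefficients of $h_1(z),\dots,h_n(z)$ commute with one another. The constant term of $h_k(z)$ is $l_{kk}^{(0)}$.

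The inverse of $L^{[k]}(z)$ is the submatrix of $\wt L(z)$ on the indices greater than $k$. In particular, $h_n(z)^{-1}=\wt l_{nn}(z)$. Since $h_k(z)$ depends only on the submatrix $L^{(k)}(z)$ on the indices $1,\dots,k$, it follows that
\begin{equation}\label{hk}
h_k(z)^{-1}=\big(L^{(k)}(z)^{-1}\big)_{kk}.
\end{equation}
Thus $h_k(z)$ is a quasideterminant in the sense of \cite{GR}.

\begin{prop}\label{prop:decomp}
For an $L$-operator with the standard parity, the series \eqref{ber} equals
\begin{equation}\label{decomp}
B_q(L(z))=\prod_{\bar k=0}h_k(z\ka_{k-1})\prod_{\bar k=1}h_k(z\ka_k)^{-1}.
\end{equation}
\end{prop}

\begin{proof}
Let $L(z)$ first be an $L$-operator of size $m$ with only even indices, and write $\det_qL(z)$ for the first sum in \eqref{ber} with $M=m$. We claim that
\begin{equation}\label{qdet}
{\det}_qL(z)=h_1(z)h_2(zq^2)\cdots h_m(zq^{2m-2}).
\end{equation}
Adjoin variables $\xi_1,\dots,\xi_m$ that commute with $\Ac$ and satisfy $\xi_a^2=0$ and $\xi_c\xi_a=-q^{-1}\xi_a\xi_c$ for $a<c$. Put $\eta_b(z)=\sum_a\xi_al_{ab}(z)$, so that
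\[
\eta_1(z)\cdots\eta_m(zq^{2m-2})=\xi_1\cdots\xi_m\,{\det}_qL(z).
\]
For $w=zq^2$ and $a<c$, the left side of \eqref{comp} is $z(1-q^2)$ times the coefficient of $\xi_a\xi_c$ in $\eta_b(z)\eta_d(w)$. The right side vanishes for $b=d$. For $b<d$, it is multiplied by $-q^{-1}$ when $b$ and $d$ are interchanged. Hence
\[
\eta_b(z)\eta_b(zq^2)=0,\qquad \eta_d(z)\eta_b(zq^2)=-q^{-1}\eta_b(z)\eta_d(zq^2)\quad(b<d).
\]
So a product $\eta_{b_1}(z)\cdots\eta_{b_m}(zq^{2m-2})$ with a repeated index is zero. Multiply the identity $\xi_m=\sum_b\eta_b(zq^{2m-2})\,\wt l_{bm}(zq^{2m-2})$ on the left by $\eta_1(z)\cdots\eta_{m-1}(zq^{2m-4})$. Only the term $b=m$ survives, and we get
\[
{\det}_qL^{(m-1)}(z)={\det}_qL(z)\;h_m(zq^{2m-2})^{-1}.
\]
This proves \eqref{qdet} by induction. Applied to $L^{(M)}(z)$, it identifies the first sum in \eqref{ber} with the first product in \eqref{decomp}.

For the second sum, let $K(z)$ be the $N\times N$ matrix with $(i,j)$ entry $\wt l_{n+1-j,\,n+1-i}(z)$. We regard its indices as even, and its coefficients as lying in the opposite algebra of the even part of $\Ac$. This reflection in the antidiagonal reverses products of matrices and fixes the $R$-matrix of the odd indices. By \eqref{unit}, that $R$-matrix is $-R_{21}(w,z)$ for $N$ even indices. So \eqref{inv} becomes
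\[
K_1(z)K_2(w)R_{21}(w,z)=R_{21}(w,z)K_2(w)K_1(z),
\]
which is \eqref{rll} with the two factors and the two variables interchanged. Thus $K(z)$ is an $L$-operator. The inverse of $K^{(j)}(z)$ is the reflection of $L^{[n-j]}(z)$, so by \eqref{hk} the $j$-th quasideterminant of $K(z)$ is $h_{n+1-j}(z)^{-1}$. Reversing the order of a permutation's arguments and values preserves its length, so the second sum in \eqref{ber} is $\det_qK(z\ka)$. By \eqref{qdet}, this is the second product in \eqref{decomp}.
\end{proof}

\section{The center of $\Uq$}

We first construct the series $\z(z)$.

\begin{prop}\label{prop:z}
For every $L$-operator $L(z)$ there is an even series $\z(z)$ such that
\begin{equation}\label{zdef}
L(z)^{st}\,D\,\wt L(z\ka)^{st}=\z(z\ka)\,D.
\end{equation}
\end{prop}

\begin{proof}
Put $Y=\sum_{i,j,k}d_k\,l_{ki}(z)\wt l_{jk}(w)\ot E_{ji}$. By \eqref{st} we have $Y^{st}=L(z)^{st}D\wt L(w)^{st}$, so we must show that $Y$ is a multiple of $D$ when $w=z\ka$. Let
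\[
\check R=PR(z,w)=\sum_{i,j}(-1)^{\bj}\rho_{ij}\,E_{ij}\ot E_{ji}+\sum_{i,j}\theta_{ij}\,E_{jj}\ot E_{ii},
\]
and for a matrix $X$ put $\Phi(X)=\str_2(\check RX_2)$. Its entries are $\Phi(X)_{ij}=(z-w)x_{ij}$ for $i\ne j$, and
\[
\Phi(X)_{jj}=(zq_j-wq_j^{-1})x_{jj}+z\sum_{i<j}(q_i-q_i^{-1})x_{ii}+w\sum_{i>j}(q_i-q_i^{-1})x_{ii}.
\]
For $X=D$ the sums telescope by \eqref{d}, and $\Phi(D)=(z-w\ka^{-1})\cdot1$. For any $X$,
\[
\Phi(X)_{jj}-\Phi(X)_{j+1,j+1}=(z-w)\big(q_j^{-1}x_{jj}-q_{j+1}x_{j+1,j+1}\big).
\]

Multiplying \eqref{half} by $P$ gives $L_2(z)\check R\wt L_2(w)=\wt L_1(w)\check RL_1(z)$. Multiply this by $D_2$ on the left and apply $\str_2$. On the left side we use
\[
\str_2(x_2\check Ry_2)=(-1)^{|x||y|}\str_2\big(\check R\,(yx)_2\big),\qquad x,y\in\End V.
\]
This sign cancels the one produced by moving the entry of $\wt L(w)$ to the left, and we obtain
\[
\Phi(Y)=\wt L(w)\,\Phi(D)\,L(z)=(z-w\ka^{-1})\,\wt L(w)L(z).
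\]
Now $\wt L(w)L(z)=1+(z-w)W$ for some matrix series $W$. Cancelling $z-w$, we find
\begin{gather*}
y_{ij}=(z-w\ka^{-1})W_{ij}\qquad(i\ne j),\\
q_j^{-1}y_{jj}-q_{j+1}y_{j+1,j+1}=(z-w\ka^{-1})(W_{jj}-W_{j+1,j+1}).
\end{gather*}
At $w=z\ka$ the right sides vanish. Since $q_j^{-1}d_j=q_{j+1}d_{j+1}$, the matrix $Y$ is then a multiple of $D$.
\end{proof}

\begin{thm}\label{thm:prod}
For every $L$-operator,
\begin{equation}\label{prod}
\z(z\ka)=\prod_{k=1}^n h_k(z\ka_{k-1})\,h_k(z\ka_k)^{-1}.
\end{equation}
In particular, $\z(z)$ has constant term $1$.
\end{thm}

\begin{proof}
For $n=1$ this is \eqref{zdef}. For $n\ge2$, write \eqref{zdef} as
\[
D\,\wt L(z\ka)^{st}=\big(L(z)^{st}\big)^{-1}\z(z\ka)\,D
\]
and delete the first row and column. With $D'=\diag[d_2,\dots,d_n]$, this gives
\[
\big(L(z)^{st}\big)'\,D'\,\big(L'(z\ka)^{-1}\big)^{st}=\z(z\ka)\,D'.
\]
By Lemma \ref{lem:key}, the left side equals
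\[
h_1(z\ka_1)^{-1}h_1(z)\cdot L'(z\ka_1)^{st}\,D'\,\big(L'(z\ka)^{-1}\big)^{st}.
\]
For the indices $2,\dots,n$, the role of $\ka$ is played by $\ka/\ka_1$, and that of $D$ by a scalar multiple of $D'$. So if $\z_{L'}$ denotes the series attached to $L'$, then
\[
\z(z\ka)=h_1(z\ka_1)^{-1}h_1(z)\,\z_{L'}(z\ka).
\]
The formula follows by induction.
\end{proof}

\begin{proof}[Proof of the Liouville formula]
We have $q^2\ka_{k-1}=\ka_k$ when $\bar k=0$, and $q^2\ka_k=\ka_{k-1}$ when $\bar k=1$. Since the $h_k$ commute, \eqref{decomp} and \eqref{prod} give
\[
B_q(L(z))\,B_q(L(zq^2))^{-1}=\prod_{k=1}^nh_k(z\ka_{k-1})\,h_k(z\ka_k)^{-1}=\z(z\ka).
\]
Replacing $z$ by $zq^{-2}$ yields \eqref{liouville}.
\end{proof}

It remains to prove centrality. For an invertible matrix series $S(z)$, write
\[
Z[S]=S(z\ka^{-1})^{st}\,D\,\big(S(z)^{-1}\big)^{st},
\]
so that $Z[L]=\z(z)D$ for an $L$-operator. We regard an element of $\End V\ot\End V$ as a matrix in the first factor with entries in the second. The crossing symmetry of the $R$-matrix (cf.\ \cite{GZ}) is then a special case of \eqref{prod}.

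\begin{cor}\label{cor:cross}
We have $Z[\ol R(z)]=\varphi(z)^{-1}D$ as rational functions of $z$. For $M\ne N$,
\[
Z[\Rc(z)]=Z\big[\Rc_{21}(z^{-1})^{-1}\big]=D.
\]
\end{cor}

\begin{proof}
By \eqref{ybe}, $R(z,1)$ is an $L$-operator over $\End V$ with lower triangular constant term. By \eqref{hk} and \eqref{block}, its quasideterminant $h_k(z)$ multiplies $e_m$ by $z-1$ if $k<m$, by $zq_m-q_m^{-1}$ if $k=m$, and by
\[
g(z)=\frac{(zq^2-1)(zq^{-2}-1)}{z-1}
\]
if $k>m$. So the product \eqref{prod} telescopes, and $\z(z\ka)$ multiplies $e_m$ by
\[
\frac{z-1}{z\ka_{m-1}-1}\cdot\frac{z\ka_m-1}{z\ka_mq_m^2-1}\cdot\frac{g(z\ka_m)}{g(z\ka)}=\frac{z-1}{g(z\ka)},
\]
which does not depend on $m$. Multiplying a matrix by a scalar series $s(z)$ multiplies $Z$ by $s(z\ka^{-1})/s(z)$. Taking $s(z)=(zq-q^{-1})^{-1}$ gives the first claim.

By \eqref{f}, the factor $f(z)$ multiplies $Z$ by $\varphi(z)$. By \eqref{unit} we have $\Rc_{21}(z^{-1})^{-1}=f(z^{-1})^{-1}\ol R(z)$, and the factor $f(z^{-1})^{-1}$ multiplies $Z$ by $\varphi(\ka/z)=\varphi(z)$.
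\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main} and of centrality in Theorem \ref{thm:main}]
Relation \eqref{z1} is Proposition \ref{prop:z}. Let $L(z)$ be one of $L^\pm(z)$, and let $G$ be one of $L_2^\pm(w)$. We treat $w$ and the second copy of $\End V$ as part of the coefficients. Then $G$ is an even invertible element of the coefficient algebra $\Uq((w^{\mp1}))\ot\End V$, and the defining relations take the form
\begin{equation}\label{exch}
S(z)L(z)=G\,L(z)T(z)\,G^{-1}.
\end{equation}
Here $S$ and $T$ are expanded in the same power of $z$ as $L(z)$, and are given by
\[
\begin{array}{lll}
S=\ol R(z/w),&T=\ol R(z/w)&\text{if the signs agree},\\[2pt]
S=\Rc(zq^c/w),&T=\Rc(zq^{-c}/w)&\text{if }L=L^+,\ G=L_2^-(w),\\[2pt]
S=\Rc_{21}(wq^c/z)^{-1},&T=\Rc_{21}(wq^{-c}/z)^{-1}&\text{if }L=L^-,\ G=L_2^+(w).
\end{array}
\]
In each case Corollary \ref{cor:cross} gives $Z[S]=Z[T]=\zeta D$ for an invertible scalar series $\zeta$.

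The entries of $S$ and $T$ supercommute with those of $L$. So \eqref{st} gives
\begin{align*}
Z[SL]&=L(z\ka^{-1})^{st}\,Z[S]\,\big(L(z)^{-1}\big)^{st}=\zeta\,\z(z)D,\\
Z[LT]&=T(z\ka^{-1})^{st}\,Z[L]\,\big(T(z)^{-1}\big)^{st}=\zeta\,\z(z)D.
\end{align*}
Conjugation by $G$ acts entrywise, so it commutes with $Z$. Applying $Z$ to \eqref{exch}, we get $\z(z)=G\,\z(z)\,G^{-1}$. Thus the coefficients of $\z(z)$ are central. Relation \eqref{z2} now follows on solving \eqref{z1} for $(L(z)^{-1})^{st}$.

Let $b_0,b_1,\dots$ be the coefficients of $B_q(L(z))$. By \eqref{decomp},
\[
b_0=\prod_k\big(l_{kk}^{(0)}\big)^{1-2\bar k}.
\]
The matrices $S$ and $T$ have the same constant term in $z$. It is a nonzero multiple of $R(1,0)$ if $L(z)$ is a series in $z^{-1}$, and of $R(0,1)$ if $L(z)$ is a series in $z$. It is therefore triangular in the same direction as the constant term of $L(z)$. Up to a common scalar, its diagonal entries are $r_k^{\epsilon}$, where $r_k=1+(q_k-1)E_{kk}$ and $\epsilon=1$ or $-1$ respectively. The diagonal entries of the constant term of \eqref{exch} now say that $G$ commutes with each $l_{kk}^{(0)}r_k^{\epsilon}$. Since $\prod_kr_k^{1-2\bar k}=q\cdot1$, it commutes with $b_0$. So $b_0$ is central.

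Finally, by \eqref{liouville}, for $r\ge1$ the element $(q^{\pm2r}-1)b_r$ is a combination of $b_0,\dots,b_{r-1}$ with central coefficients. By induction, every $b_r$ is central.
\end{proof}

\begin{remark}
The assumption $M\ne N$ was used only to define $f(x)$. For $M=N$, the same proof gives Proposition \ref{prop:main} and Theorem \ref{thm:main} in the two $q$-Yangians and in the quantum loop superalgebra, where \eqref{exch} always holds with $S=T=\ol R(z/w)$. The standard order of the parities was used only in Proposition \ref{prop:decomp}. For any other parity sequence, define $D$ by \eqref{d} and the Berezinian by \eqref{decomp}, as is done in \cite{LT} up to a shift of $z$. Both statements then hold with the same proofs.
\end{remark}

\begin{thebibliography}{JLM3}

\bibitem[BK]{BK} L.~Bagnoli and S.~Ko\v zi\'c, {\em A note on the quantum Berezinian for the double Yangian of the Lie superalgebra $\gl_{m|n}$}, Algebr. Represent. Theory 28 (2025): 143--155.

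\bibitem[GR]{GR} I.~Gelfand and V.~Retakh, {\em Quasideterminants, I}, Selecta Math. (N.S.) 3 (1997): 517--546.

\bibitem[GZ]{GZ} M.~D.~Gould and Y.-Z.~Zhang, {\em On super-RS algebra and Drinfeld realization of quantum affine superalgebras}, Lett. Math. Phys. 44 (1998): 291--308.

\bibitem[G1]{G} L.~Gow, {\em On the Yangian $Y(\gl_{m|n})$ and its quantum Berezinian}, Czechoslovak J. Phys. 55 (2005): 1415--1420.

\bibitem[G2]{G2} L.~Gow, {\em Gauss decomposition of the Yangian $Y(\gl_{m|n})$}, Comm. Math. Phys. 276 (2007): 799--825.

\bibitem[JLZ1]{JLZ} N.~Jing, Z.~Li and J.~Zhang, {\em Quantum Berezinian for quantum affine superalgebra $\Uq$}, arXiv:2412.19385.

\bibitem[JLM1]{JLM1} N.~Jing, M.~Liu and A.~Molev, {\em Isomorphism between the $R$-matrix and Drinfeld presentations of Yangian in types $B$, $C$ and $D$}, arXiv:1705.08155.

\bibitem[JLM2]{JLM2} N.~Jing, M.~Liu and A.~Molev, {\em Isomorphism between the $R$-matrix and Drinfeld presentations of quantum affine algebra: types $B$ and $D$}, arXiv:1911.03496.

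\bibitem[JLM3]{JLM3} N.~Jing, M.~Liu and A.~Molev, {\em Eigenvalues of quantum Gelfand invariants}, J. Math. Phys. 65 (2024), 061703.

\bibitem[JLZ2]{JLZ2} N.~Jing, M.~Liu and J.~Zhang, {\em Quantum Sugawara operators in $\Uq$}, arXiv:2607.16627.

\bibitem[LT]{LT} K.~L.~Leung and A.~Tsymbaliuk, {\em RTT approach to shifted quantum affine algebras in super type A}, arXiv:2612.13601.

\bibitem[LMZ]{LMZ} M.~Liu, A.~Molev and J.~Zhang, {\em Quantum queer Berezinian and Gelfand invariants}, arXiv:2612.46240.

\bibitem[Mo1]{Mo1} A.~Molev, {\em Yangians and classical Lie algebras}, Mathematical Surveys and Monographs 143, AMS, Providence, RI, 2007.

\bibitem[Mo2]{Mo2} A.~Molev, {\em A Drinfeld-type presentation of the orthosymplectic Yangians}, arXiv:2112.10419.

\bibitem[MR]{MR} A.~Molev and V.~Retakh, {\em Quasideterminants and Casimir elements for the general linear Lie superalgebra}, Int. Math. Res. Not. 2004 (2004): 611--619.

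\bibitem[Na1]{Na} M.~Nazarov, {\em Quantum Berezinian and the classical Capelli identity}, Lett. Math. Phys. 21 (1991): 123--131.

\bibitem[Na2]{Na2} M.~Nazarov, {\em Yangian of the general linear Lie superalgebra}, SIGMA 16 (2020), 112.

\bibitem[PS]{PS} J.~H.~H.~Perk and C.~L.~Schultz, {\em New families of commuting transfer matrices in $q$-state vertex models}, Phys. Lett. A 84 (1981): 407--410.

\bibitem[T]{T} A.~Tsymbaliuk, {\em Shuffle algebra realizations of type A super Yangians and quantum affine superalgebras for all Cartan data}, Lett. Math. Phys. 110 (2020): 2083--2111.

\bibitem[Z]{Z} H.~Zhang, {\em RTT realization of quantum affine superalgebras and tensor products}, Int. Math. Res. Not. IMRN 2016 (2016): 1126--1157.

\end{thebibliography}

\end{document}
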